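\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\mathbf k}
\newcommand{\U}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\si}{{\frac\infty2}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Barr}{\operatorname{Bar}}
\newcommand{\no}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\dok}{\smallskip\noindent{\bf Proof.}\ }

\title{Semiinfinite homology of affine quantum groups via semi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $L(\lambda)$ be an integrable simple highest weight module over an affine Lie algebra. B.~Feigin and E.~Frenkel [FF] found its semiinfinite homology with respect to the infinitely twisted nilpotent subalgebra. They used a two-sided resolution by Wakimoto modules, for which see also [Ar3] and [Ara]. In [Ar4] S.~Arkhipov proved the same formula for an affine quantum group $\U$:
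$$
\Tor^{\U^{\si-}}_{\si+n}(\kk,L(\lambda))\cong
\bigoplus_{u\in W,\ \ell^{\si}(u)=n}\kk(u\cdot\lambda).
$$
His proof computes the algebra $\U^\sharp$, constructs twisting bimodules, and applies them to the quantum BGG resolution. It then follows each homology class through a projective system of change-of-rings maps, with the help of the semi-infinite Bruhat order. We know of no other proof in the quantum case.

\no{1.1.}
We give a proof that needs none of these constructions. It rests on two observations.

First, the homology of $\U^{\si-}$ and that of every twisted subalgebra $T_w(\U^-)$ can be read from a single complex $X$ of $\U$-modules. In a fixed weight the complex obtained for $\U^{\si-}$ is \emph{equal} to the one obtained for a suitable finite twist. So no classes have to be followed to the limit.

Second, semiinfinite homology is determined by its value on the semiregular module and a bound on weights. For $T_w(\U^-)$, ordinary homology has the same two properties after a shift, so the two theories agree. This comparison also yields Kostant's theorem for $\U^-$, which we therefore do not assume.

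Apart from the definition of semiinfinite homology, we quote only the braid group action, the PBW theorem and the Casimir operator.

\no{1.2.}
Several ingredients come from earlier work. Semi-invariants, the semiregular module and the idea of computing with two-sided resolutions are due to A.~Voronov [V]. A tensor product resolution like our $X$ appears in [Ar1], 4.2. Approximation by finite twists is the strategy of [Ar3] and [Ar4], and the one-dimensionality in Lemma 5.2.1 is also used in [Ar4]. Other comparisons of semiinfinite and ordinary derived functors, for finite dimensional algebras, are in [BP], 4.4. The quantum Kostant theorem is known from the BGG resolution ([M], [HK]). In deriving it we use the Casimir operator as in [GL], and Weyl group symmetry in the spirit of [Ari].

\no{1.3.}
The paper is arranged as follows. The second section fixes the length functions. The third introduces the twisted nilpotent subalgebras. In the fourth we characterize their semiinfinite homology (Proposition 4.3.2). In the fifth we construct $X$ and treat the finite twists (Theorem 5.2.2 and Corollary 5.3.2). The sixth section contains the passage to the limit and the main result, Theorem 6.2.

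\section{Notation and lengths in the affine Weyl group}

\no{2.1. Roots and weights.}
Fix an untwisted affine Cartan datum $(I,\cdot)$. We choose the weight lattice $P$ so that the simple roots $\alpha_i$ are linearly independent, as are the simple coroots. Compared with the simply connected root datum of [Ar4], this refines the gradings and does not change the nilpotent subalgebras or the modules $L(\lambda)$.

Put $Q^+=\sum\mathbb Z_{\ge0}\alpha_i$, and fix a linear function $\hgt:P\to\mathbb Q$ with $\hgt\alpha_i=1$. As usual, $R=R^+\sqcup R^-$ is the root system, $\overline R$ is the finite root system, $\delta$ is the minimal positive imaginary root, and $(\ ,\ )$ is the invariant form. The Weyl group $W$ has the dot action $w\cdot\mu=w(\mu+\rho)-\rho$.

For $w\in W$ put $R(w)=R^+\cap wR^-$. If $w=s_{i_1}\cdots s_{i_m}$ is reduced, then $R(w)$ consists of the roots
$$
\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j}),\quad 1\le j\le m,
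\qquad\text{and}\qquad \beta_1+\dots+\beta_m=\rho-w\rho .
$$
The length $\ell(w^{-1}u)$ is the cardinality of the symmetric difference of $R(w)$ and $R(u)$. Hence
\begin{equation}\tag{2.1}
\ell(w^{-1}u)-\ell(w)=\#\bigl(R(u)\setminus R(w)\bigr)-\#\bigl(R(u)\cap R(w)\bigr).
\end{equation}

\no{2.2. Semi-infinite length.}
Let $R^{\si-}$ consist of the real roots $\alpha+n\delta$ with $\alpha\in\overline R^-$ and of the negative imaginary roots. Put $R^{\si+}=-R^{\si-}$ and
$$
\ell^{\si}(u)=\#\bigl(R(u)\cap R^{\si+}\bigr)-\#\bigl(R(u)\cap R^{\si-}\bigr).
$$
Fix a translation $\theta\in W$ such that $\theta(\alpha)=\alpha-\langle x,\alpha\rangle\delta$ with $\langle x,\alpha\rangle>0$ for all $\alpha\in\overline R^+$. Repeating a reduced expression of $\theta$ gives an infinite reduced word. Let $w_m$ be the product of its first $m$ letters. The sets $R(w_m)$ increase, and their union is $R^+\cap R^{\si-}$. By (2.1), for each $u\in W$ we have
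\begin{equation}\tag{2.2}
\ell^{\si}(u)=\ell(w_m^{-1}u)-m\qquad\text{for }m\gg0 .
\end{equation}

\no{2.2.1. Remark:}
The display defining $\ell^{\si}$ in [Ar4] has $u$ where ours has $u^{-1}$. Ours is the normalization that goes with the weight $u\cdot\lambda$. Indeed, the twisted BGG resolution of [Ar4] puts the module of weight $\theta^my\cdot\lambda$ in homological degree $\ell(y)-\ell(\theta^m)$, in agreement with (2.2).

\section{Twisted nilpotent subalgebras of affine quantum groups}

\no{3.1. Standard facts.}
Let $\U=\U^-\otimes\U^0\otimes\U^+$ be the quantum group over $\kk=\mathbb Q(v)$, with the comultiplication of [L]. We write $K_\gamma$ for the element of $\U^0$ that acts in weight $\mu$ by $v^{(\gamma,\mu)}$. Fix a dominant $\lambda\in P$ and put $L=L(\lambda)$.

All modules are $P$-graded, morphisms preserve weights, and $M^*$ is the graded dual. The shift $M\langle\mu\rangle$ is $M$ with all weights raised by $\mu$, and $\kk(\mu)=\kk\langle\mu\rangle$. A bar over an algebra denotes its augmentation ideal. For a graded algebra $A$, let $\cO(A)$ be the category of left modules $M$ such that $\bigoplus_{\hgt\mu\ge d}M_\mu$ is finite dimensional for every $d$. On $\U$-modules and on homology spaces, $\U^0$ acts through the weights.

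\no{3.1.1. Braid group} ([L], Chapters 5, 37, 39).
Let $T_w$, $w\in W$, be the automorphisms of $\U$ built from $T_i=T''_{i,1}$. They act on weights by $w$, and $T_i(F_i)=-K_{-\alpha_i}E_i$. There are also invertible operators $T_w$ on $L$ with $T_w(ay)=T_w(a)T_w(y)$ and $T_w(L_\mu)=L_{w\mu}$.

\no{3.1.2. PBW theorem} ([T], Propositions 2.10 and 2.12; see also [Be], [Ki2]).
For a reduced expression $w=s_{i_1}\cdots s_{i_m}$ put
\begin{gather*}
E_{\beta_j}=T_{i_1}\cdots T_{i_{j-1}}(E_{i_j}),\qquad
F_{\beta_j}=T_{i_1}\cdots T_{i_{j-1}}(F_{i_j}),\\
F'_j=T_{i_m}^{-1}\cdots T_{i_{j+1}}^{-1}(F_{i_j}).
\end{gather*}
The ordered monomials in these three families are bases of subalgebras $\U^+[w]\subset\U^+$, $\U^-[w]\subset\U^-$ and $\U^-[w]'\subset\U^-$ respectively. Multiplication, with the factors in either order, gives isomorphisms
$$
\U^\pm\cong(\U^\pm\cap T_w\U^\pm)\otimes\U^\pm[w],\qquad
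\U^-\cong(\U^-\cap T_w^{-1}\U^-)\otimes\U^-[w]'.
$$
For $j<l$ there is a power $q_{jl}$ of $v$ such that $E_{\beta_l}E_{\beta_j}-q_{jl}E_{\beta_j}E_{\beta_l}$ is a combination of ordered monomials in $E_{\beta_{j+1}},\dots,E_{\beta_{l-1}}$. These are the Levendorskii--Soibelman relations ([LS]; see [Be] and [Ki1] for infinite types).

\no{3.1.3. Casimir operator} ([L], 6.1).
Put $G(\mu)=|\mu+\rho|^2-|\lambda+\rho|^2$. A $\U$-module $M$ with weights in $\lambda-Q^+$ has a functorial $\U$-linear endomorphism $\Omega$ such that
$$
\Omega y\in v^{G(\mu)}y+\overline{\U^-}M\qquad\text{for }y\in M_\mu .
$$
In particular $\Omega$ is the identity on $L$.

\no{3.2. Triangular decompositions.}
For $w\in W$ put
$$
A_w=T_w(\U^-),\qquad B_w=\U^-\cap A_w,\qquad
N_w=\bigoplus_\gamma K_{-\gamma}\U^+[w]_\gamma .
$$
Thus $N_w$ has a basis of ordered monomials in the elements $x_j=K_{-\beta_j}E_{\beta_j}$.

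\no{3.2.1. Lemma:}
(i) Multiplication gives $A_w\cong B_w\otimes N_w\cong N_w\otimes B_w$.

(ii) The algebras $N_{w_m}$ increase with $m$, and the algebras $B_{w_m}$ decrease.

\dok
We have $T_w(F'_j)=T_{i_1}\cdots T_{i_j}(F_{i_j})=-x_j$. So (i) is the image under $T_w$ of the last isomorphism in 3.1.2.

The first claim of (ii) is clear. For the second, write $w_{m+1}=w_ms_i$ and apply $T_{w_{m+1}}$ to $\U^-=(\U^-\cap T_i^{-1}\U^-)\,\kk[F_i]$. This gives $A_{w_{m+1}}\subset A_{w_m}\kk[x_{m+1}]\subset B_{w_m}N_{w_{m+1}}$. Now intersect with $\U^-$. \qed

\no{3.2.2. Definition:}
The \emph{infinitely twisted nilpotent subalgebra} $\U^{\si-}=A_\infty$ consists of the elements of $\U$ that lie in $A_{w_m}$ for all large $m$.

\smallskip
Put $N_\infty=\bigcup_m N_{w_m}$ and $B_\infty=\bigcap_m B_{w_m}$. The Lemma and the triangular decomposition of $\U$ give $A_\infty\cong B_\infty\otimes N_\infty\cong N_\infty\otimes B_\infty$. The weight spaces of $\U^\pm$ are finite dimensional, so:
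\begin{equation}\tag{3.1}
\parbox{0.85\textwidth}{for every $d$ and all $m\gg0$, the algebras $N_{w_m}$ and $B_{w_m}$ coincide with $N_\infty$ and $B_\infty$ in all weights $\gamma$ with $|\hgt\gamma|\le d$.}
\end{equation}

\no{3.2.3. Remark:}
This is the algebra of [Ar4], 8.1. It is introduced there as the span of the PBW monomials of [Be] with roots in $R^{\si-}$, and then identified with the product of the same union and intersection. The Cartan factors of the $x_j$ are suppressed in [Ar4], but they are needed for the span to be a subalgebra. For example, in type $A_1^{(1)}$ the commutator $[T_0(E_1),F_1]$ is a nonzero multiple of $E_0^2K_{\alpha_1}$.

\section{Semiinfinite homology and semi-invariants}

In this section $A=B\otimes N$ is any of the algebras $A_w$, $w\in W\sqcup\{\infty\}$. For finite $w$ the weights of $A$ lie in the pointed cone $-wQ^+$. Any two elements of $A_\infty$ lie in a common $A_{w_m}$. So in every case a weight of $B$ and a weight of $N$ can have sum zero only if both vanish. In other words,
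\begin{equation}\tag{4.1}
\text{$0$ is the only common weight of $B$ and $N^*$.}
\end{equation}

\no{4.1. The semiregular module.}
Put $S=A\otimes_NN^*$, and let $S'$ be the sum of the homogeneous components of $\Hom_B(A,B)$. The \emph{semi-invariants} of an $A$-module $M$ are
$$
\Gamma M=\operatorname{Im}\bigl(M^N\to M/\overline BM\bigr),\qquad
M^N=\{y\in M\mid\overline Ny=0\}.
$$

\no{4.1.1. Lemma:}
(i) $S\cong S'$. \ (ii) Every endomorphism of $S$ is a scalar. \ (iii) $\Gamma S=\kk(0)$.

\dok
(i) Extend $\phi\in N^*$ to a map $\tilde\phi:A\to B$ by $\tilde\phi(bn)=\phi(n)b$. The map $\phi\mapsto\tilde\phi$ is $N$-linear. It induces a morphism $S=B\otimes N^*\to S'$ which sends $b\otimes\phi$ to the function $n\mapsto\tilde\phi(nb)$ on $N$. For $b\in B_{-\beta}$ and $n\in N_\gamma$, the relations of $\U$ give
$$
nb\in v^{(\beta,\gamma)}bn+\sum_{\hgt\beta'<\hgt\beta}B_{-\beta'}N .
$$
So in each weight the morphism is triangular with invertible diagonal.

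(ii) Adjunction identifies morphisms $S\to S'$ with weight-preserving linear maps $N^*\to B$. By (4.1) these form a line.

(iii) As graded spaces, $S^N\cong(S')^N\cong B$ and $S/\overline BS\cong N^*$. By (4.1) the map between them vanishes in nonzero weights. In weight zero it is the identity of $\kk$. \qed

\no{4.2. The standard complex.}
We recall the definition from [Ar1], 3.3; it agrees with the bar duality definition by [Ar2], Section 3. The two descriptions of $S$ give it a commuting action of an algebra $A^\sharp$, which is $B\otimes N$ as a graded space. The weights of $A^\sharp$ are those of $A$, so it has a trivial module $\kk$. We need nothing more about its multiplication.

For $M\in\cO(A)$, the spaces $\Tor^A_{\si+\bullet}(\kk,M)$ are the homology of the graded dual of
$$
\Hom^\bullet_{A^\sharp}\bigl(\Barr(A^\sharp,N,\kk),\ \Barr(A,B,M^*)\otimes_AS\bigr),
$$
where $\Barr$ denotes the reduced relative bar resolution. In degree $n$ this dual complex is
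$$
\bigoplus_{p-q=n}\overline B^{\otimes p}\otimes(\overline N^*)^{\otimes q}\otimes M .
$$
It is therefore an exact functor of $M$ which commutes with shifts of weights. Its homology $h_\bullet(M)$ has two further properties:

\smallskip
(a) if all weights of $M$ have height less than $\hgt\mu$, then $h_\bullet(M)_\mu=0$;

(b) $h_0(S)=\kk(0)$, and $h_n(S)=0$ for $n\neq0$.

\smallskip\noindent
Property (a) is visible from the terms. For (b), note that $S^*$ is induced from $B$, so $\Barr(A,B,S^*)\to S^*$ is a homotopy equivalence. Since $S^*\otimes_AS$ is the coregular $A^\sharp$-module, the complex for $M=S$ is homotopy equivalent to the resolution $\Barr(A^\sharp,N,\kk)$ of $\kk$.

\no{4.3. Tilting resolutions.}
Call $M\in\cO(A)$ \emph{tilting} if it is free over $B$ and cofree over $N$. Here cofree means a direct sum of shifts of $N^*$. By the graded Nakayama lemma, these conditions are equivalent to
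\begin{equation}\tag{4.2}
\Tor_1^B(\kk,M)=0,\qquad \Tor_1^N(M^*,\kk)=0 .
\end{equation}
In particular they pass to direct summands. A \emph{tilting resolution} of $M$ is a complex $X$ of tilting modules such that $\bigoplus_nX_n\in\cO(A)$, $H_0(X)=M$, and $H_n(X)=0$ for $n\ne0$.

\no{4.3.1. Lemma:}
A tilting module $Y$ is a direct sum of shifts of $S$.

\dok
Take a nonzero vector $y\in Y_\mu$ with $\hgt\mu$ maximal. By cofreeness there is an $N$-linear map $N^*\langle\mu\rangle\to Y$ taking the top vector to $y$. By freeness there is a $B$-linear map $Y\to B\langle\mu\rangle$ taking $y$ to $1$. Adjunction gives morphisms of $A$-modules
$$
S\langle\mu\rangle\to Y\to S'\langle\mu\rangle .
$$
Their composite is nonzero, so it is an isomorphism by Lemma 4.1.1. Thus $S\langle\mu\rangle$ splits off, and the complement is tilting. Repeat. Since $Y\in\cO(A)$, each weight space is exhausted after finitely many steps. \qed

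\no{4.3.2. Proposition:}
Let $C$ be an exact $\kk$-linear functor from $\cO(A)$ to complexes of graded vector spaces, commuting with shifts of weights. Suppose that its homology $h_\bullet$ satisfies (a) and (b). Then for every tilting resolution $X$ of $M$ we have
$$
h_n(M)\cong H_n(\Gamma X).
$$
In particular $\Tor^A_{\si+n}(\kk,M)\cong H_n(\Gamma X)$.

\dok
Fix $\mu$, and decompose each $X_p$ into shifts of $S$. By (a), the sum of those $S\langle\nu\rangle$ with $\hgt\nu<\hgt\mu$ contributes nothing to $h_\bullet(X_p)_\mu$. Only finitely many summands remain. So by (b), $h_n(X_p)_\mu=0$ for $n\ne0$, and $h_0(X_p)_\mu$ has one basis vector for each summand $S\langle\mu\rangle$.

The differential of $h_0(X)_\mu$ is the matrix of the components $S\langle\mu\rangle\to S\langle\mu\rangle$ of the differential of $X$. These components are scalars by Lemma 4.1.1(ii). By Lemma 4.1.1(iii), the complex $(\Gamma X)_\mu$ has exactly the same description. Hence $h_0(X)_\mu\cong(\Gamma X)_\mu$.

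Choose $r>0$ such that, for $|p|\ge r$, all weights of $X_p$ have height less than $\hgt\mu$. Let $X'$ be the canonical truncation of $X$ to the degrees $[-r,r]$. It is a bounded complex quasi-isomorphic to $M$, so the total complex of $C(X')$ computes $h_\bullet(M)$. By (a), the two end terms of $X'$ contribute nothing in weight $\mu$. In this weight the spectral sequence $h_q(X'_p)\Rightarrow h_{p+q}(M)$ therefore consists of the single row $h_0(X)_\mu$. \qed

\section{Semiinfinite homology of the algebras $T_w(\U^-)$}

We write $\Gamma_w$ for the functor of semi-invariants of $A_w$.

\no{5.1. One resolution for all twists.}
Let $M^-=\U\otimes_{\U^{\ge0}}\kk$ and $M^+=(\kk\otimes_{\U^{\le0}}\U)^*$ be the Verma module and the dual Verma module of weight zero. Put $J^-=\operatorname{Ker}(M^-\to\kk)$ and $J^+=M^+/\kk$. Tensor the defining short exact sequences with powers of $J^\pm$ and splice them. This gives two resolutions of $\kk$ by $\U$-modules:
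\begin{align*}
D^-&:\quad\cdots\to M^-\otimes J^-\otimes J^-\to M^-\otimes J^-\to M^-,\\
D^+&:\quad M^+\to J^+\otimes M^+\to J^+\otimes J^+\otimes M^+\to\cdots.
\end{align*}
Put $X=D^-\otimes L\otimes D^+$, so that
$$
X_n=\bigoplus_{p-q=n}M^-\otimes(J^-)^{\otimes p}\otimes L\otimes(J^+)^{\otimes q}\otimes M^+ .
$$
The weights of the summand $(p,q)$ lie in $\lambda-Q^+$ and have height at most $\hgt\lambda-p-q$. So $\bigoplus_nX_n\in\cO(\U)$, and the homology of $X$ is $L$ by the K\"unneth formula. The top weight component $X_\lambda$ is a line in degree $0$, and $(\Gamma_wX)_\lambda=X_\lambda$ for all $w$.

\no{5.1.1. Lemma:}
$X$ is a tilting resolution of $L$ over $A_w$ for every $w\in W\sqcup\{\infty\}$.

\dok
Let $Y\in\cO(\U)$. For $a\in\U^-_{-\gamma}$, the coproduct of $a$ is $a\otimes K_{-\gamma}$ plus terms whose first factor has higher weight. So the map
$$
\U^-\otimes Y\to M^-\otimes Y,\qquad a\otimes y\mapsto a(1\otimes y),
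$$
is triangular and bijective. Thus $M^-\otimes Y$ is free over $\U^-$. In the same way $(Y\otimes M^+)^*$ is free over $\U^+$. Hence $X_n$ is free over $\U^-$ and $X_n^*$ is free over $\U^+$.

For finite $w$, 3.1.2 shows that $X_n$ is free over $B_w$ and $X_n^*$ is free over $\U^+[w]$. The factors $K_{-\gamma}$ only rescale weight vectors, so $X_n^*$ is also free over $N_w$.

In any one weight, the bar complexes computing (4.2) involve only finitely many components of $B$ and $N$. So the case $w=\infty$ follows from (3.1). \qed

\no{5.2. Comparison with ordinary homology.}
Fix $w\in W$ of length $m$, and put $A=A_w$, $N=N_w$.

\no{5.2.1. Lemma:}
The trivial right $N$-module has a free resolution $\Lambda\otimes N$, where $\Lambda$ has a basis $\xi_J$, $J\subset\{1,\dots,m\}$, with $\xi_J$ of degree $\#J$ and weight $\sum_{j\in J}\beta_j$. The space $\Tor^N_\bullet(\kk,N^*)$ is a line, of degree $m$ and weight $\rho-w\rho$.

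\dok
The $x_j$ satisfy relations of the Levendorskii--Soibelman form. Filter $N$ by giving $x_j$ the degree $c^{m-j}$, where $c$ is a large integer. Then $\gr N$ is a polynomial algebra in variables $x_j$ that commute up to nonzero scalars. Its Koszul resolution $\Lambda\otimes\gr N$ lifts to a filtered free resolution $\Lambda\otimes N$, as usual ([MR], 7.6).

The complex $\Lambda\otimes N^*$ has finite dimensional weight spaces, and its associated graded complex is $\Lambda\otimes(\gr N)^*$. Let $e_j$ be the standard basis of $\mathbb Z^m$. In the graded complex, the differential of $\xi_J\otimes(x^a)^*$ is a combination, with nonzero coefficients, of the vectors
$$
\xi_{J\setminus\{j\}}\otimes(x^{a-e_j})^*,\qquad j\in J,\ a_j>0 .
$$
So the differential preserves $g=\sum_{j\in J}e_j-a$. If $g_j\le0$ for some $j$, the component of degree $g$ is the cone of an isomorphism from its part with $j\in J$ to its part with $j\notin J$. It is then acyclic. The only other nonzero component is the line with $J=\{1,\dots,m\}$ and $a=0$. Thus the graded complex has one-dimensional homology, of the stated degree and weight, and so does $\Lambda\otimes N^*$. \qed

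\no{5.2.2. Theorem:}
For all $w\in W$, $\mu\in P$ and $n\in\mathbb Z$,
$$
H_n(\Gamma_wX)_\mu\cong\Tor^{\U^-}_{n+\ell(w)}(\kk,L)_{w^{-1}\cdot\mu}.
$$

\dok
We apply Proposition 4.3.2 to
$$
h_n(M)=\Tor^A_{n+m}(\kk,M)\langle w\rho-\rho\rangle .
$$
This is the homology of an exact functor, namely a shifted tensor product with a free resolution of $\kk$. Since $A$ is free over $N$, for any $N$-module $V$ we have
$$
\Tor^A_\bullet(\kk,A\otimes_NV)=\Tor^N_\bullet(\kk,V)=H_\bullet(\Lambda\otimes V).
$$
For $V=N^*$, Lemma 5.2.1 gives (b). The weights of $\Lambda$ have height at most $\hgt(\rho-w\rho)$, so (a) holds for the modules $A\otimes_NV$. Iterating the surjection $A\otimes_NM\to M$ gives a left resolution of any $M$ by such modules, with no weights higher than the top of $M$. So (a) holds for all $M$. Therefore
$$
H_n(\Gamma_wX)_\mu\cong\Tor^{A}_{n+m}(\kk,L)_{\mu+\rho-w\rho}.
$$
By 3.1.1, $T_w$ identifies the pair $(\U^-,L)$ with the pair $(A,L)$ and acts on weights by $w$. Finally, $w^{-1}(\mu+\rho-w\rho)=w^{-1}\cdot\mu$. \qed

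\no{5.3. Kostant's theorem.}
The weights on the left side of Theorem 5.2.2 lie in $\lambda-Q^+$, whatever $w$ is. Together with the Casimir operator, this determines the right side.

\no{5.3.1. Corollary:}
$\Tor_n^{\U^-}(\kk,L)\cong\bigoplus_{\ell(u)=n}\kk(u\cdot\lambda)$.

\dok
Let $\nu$ be a weight of $\Tor_\bullet^{\U^-}(\kk,L)$. The complex $D^-\otimes L$ is a $\U^-$-free resolution of $L$. On it $\Omega$ lifts the identity of $L$, so $\Omega$ induces the identity on $\Tor$. By 3.1.3 it acts on the coinvariants of weight $\nu$ by $v^{G(\nu)}$. Hence $|\nu+\rho|^2=|\lambda+\rho|^2$.

By Theorem 5.2.2, $\lambda-w\cdot\nu\in Q^+$ for every $w\in W$. Choose $w$ so that $\gamma=\lambda-w\cdot\nu$ has the least height. Then $\eta=w(\nu+\rho)$ is dominant, since otherwise a simple reflection would raise it. Now
$$
0=|\lambda+\rho|^2-|\eta|^2=(\lambda+\rho+\eta,\gamma),
$$
and $\lambda+\rho+\eta$ is strictly dominant. So $\gamma=0$ and $\nu\in W\cdot\lambda$.

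Conversely, let $u\in W$. Theorem 5.2.2 with $w=u^{-1}$ and $\mu=\lambda$ gives
$$
\Tor^{\U^-}_{n+\ell(u)}(\kk,L)_{u\cdot\lambda}\cong H_n(X_\lambda).
$$
This is a line for $n=0$ and zero otherwise. The weights $u\cdot\lambda$ are distinct because $\lambda+\rho$ is strictly dominant. \qed

\smallskip
Combining Proposition 4.3.2, Theorem 5.2.2 and Corollary 5.3.1, we obtain the answer for every finite twist.

\no{5.3.2. Corollary:}
For $w\in W$,
$$
\Tor^{T_w(\U^-)}_{\si+n}(\kk,L)\cong H_n(\Gamma_wX)\cong
\bigoplus_{\ell(w^{-1}u)-\ell(w)=n}\kk(u\cdot\lambda).\qed
$$

\section{Passage to the infinitely twisted subalgebra}

\no{6.1. Lemma:}
For each $\mu$ and all $m\gg0$, the complexes $(\Gamma_\infty X)_\mu$ and $(\Gamma_{w_m}X)_\mu$ are equal.

\dok
Put $d=\hgt(\lambda-\mu)$. The complex $X$ has no weights of height greater than $\hgt\lambda$. So the subspaces $(X^N)_\mu$ and $(\overline BX)_\mu$ of $X_\mu$ depend only on the components of $N$ and $B$ of weights $\gamma$ with $|\hgt\gamma|\le d$. Now apply (3.1). \qed

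\no{6.2. Theorem:}
For every dominant weight $\lambda$ and every $n\in\mathbb Z$ there is an isomorphism of $\U^0$-modules
$$
\Tor^{\U^{\si-}}_{\si+n}(\kk,L(\lambda))\cong
\bigoplus_{u\in W,\ \ell^{\si}(u)=n}\kk(u\cdot\lambda).
$$

\dok
By Proposition 4.3.2 and Lemma 5.1.1, the left side is $H_n(\Gamma_\infty X)$. By Lemma 6.1, its component of weight $\mu$ is $H_n(\Gamma_{w_m}X)_\mu$ for all large $m$. By Corollary 5.3.2, this is a line if $\mu=u\cdot\lambda$ and $n=\ell(w_m^{-1}u)-m$, and it is zero otherwise. By (2.2), for large $m$ the condition on $n$ reads $n=\ell^{\si}(u)$. \qed

\no{6.3. Remark:}
The inclusions of Lemma 3.2.1(ii) give maps $\Gamma_{w_{m+1}}X\to\Gamma_{w_m}X$. These form a projective system of complexes which is eventually constant in each weight and has limit $\Gamma_\infty X$. So the homology of $\U^{\si-}$ is the graded projective limit of the homology of the finite twists, as in [Ar4].

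The affine hypothesis was used only to choose the word in 2.2. The same proof works for any symmetrizable Cartan datum and any infinite reduced word, with (2.2) taken as the definition of $\ell^{\si}$.

\section*{References}

\begingroup\parindent=0pt

[Ara] T.~Arakawa. {\it Two-sided BGG resolutions of admissible representations.} Represent. Theory {\bf 18} (2014), 183--222.

[Ari] F.~Aribaud. {\it Une nouvelle d\'emonstration d'un th\'eor\`eme de R.~Bott et B.~Kostant.} Bull. Soc. Math. France {\bf 95} (1967), 205--242.

[Ar1] S.~Arkhipov. {\it Semiinfinite cohomology of quantum groups.} Comm. Math. Phys. {\bf 188} (1997), 379--405. Numbering as in q-alg/9601026.

[Ar2] S.~Arkhipov. {\it Semiinfinite cohomology of associative algebras and bar duality.} Internat. Math. Res. Notices (1997), no.~17, 833--863; q-alg/9602013.

[Ar3] S.~Arkhipov. {\it A new construction of the semi-infinite BGG resolution.} Preprint q-alg/9605043 (1996).

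[Ar4] S.~Arkhipov. {\it Semiinfinite cohomology of quantum groups II.} Preprint q-alg/9610020 (1996).

[Be] J.~Beck. {\it Convex bases of PBW type for quantum affine algebras.} Comm. Math. Phys. {\bf 165} (1994), 193--199.

[BP] R.~Bezrukavnikov, L.~Positselski. {\it On semi-infinite cohomology of finite-dimensional graded algebras.} Compos. Math. {\bf 146} (2010), 480--496.

[FF] B.~Feigin, E.~Frenkel. {\it Affine Kac--Moody algebras and semi-infinite flag manifolds.} Comm. Math. Phys. {\bf 128} (1990), 161--189.

[GL] H.~Garland, J.~Lepowsky. {\it Lie algebra homology and the Macdonald--Kac formulas.} Invent. Math. {\bf 34} (1976), 37--76.

[HK] I.~Heckenberger, S.~Kolb. {\it On the Bernstein--Gelfand--Gelfand resolution for Kac--Moody algebras and quantized enveloping algebras.} Transform. Groups {\bf 12} (2007), 647--655.

[Ki1] Y.~Kimura. {\it Quantum unipotent subgroup and dual canonical basis.} Kyoto J. Math. {\bf 52} (2012), 277--331.

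[Ki2] Y.~Kimura. {\it Remarks on quantum unipotent subgroups and the dual canonical basis.} Pacific J. Math. {\bf 286} (2017), 125--151.

[LS] S.~Levendorskii, Y.~Soibelman. {\it Algebras of functions on compact quantum groups, Schubert cells and quantum tori.} Comm. Math. Phys. {\bf 139} (1991), 141--170.

[L] G.~Lusztig. {\it Introduction to quantum groups.} Progress in Mathematics {\bf 110}, Birkh\"auser, 1993.

[M] F.~Malikov. {\it Quantum groups: singular vectors and BGG resolution.} Internat. J. Modern Phys. A {\bf 7}, Suppl.~1B (1992), 623--643.

[MR] J.~McConnell, J.~Robson. {\it Noncommutative Noetherian rings.} Wiley, 1987.

[T] T.~Tanisaki. {\it Modules over quantized coordinate algebras and PBW-bases.} J. Math. Soc. Japan {\bf 69} (2017), 1105--1156. Numbering as in arXiv:1409.7973, where Proposition 2.10 is proved for all symmetrizable types.

[V] A.~Voronov. {\it Semi-infinite homological algebra.} Invent. Math. {\bf 113} (1993), 103--146.

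\endgroup
\end{document}
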